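# A short proof of the eigenvalue expansion for a small Dirichlet window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nursultanov, Trad, Tzou and Tzou obtained a three-term expansion for a simple Neumann eigenvalue of a weighted Riemannian 3-manifold when a Dirichlet condition is imposed on a small geodesic ellipse in the boundary. Their proof uses pseudodifferential calculus and the inversion of a boundary integral operator. We give a short, self-contained proof using one explicit singular function and one test function. It yields a closed formula with error $O(\varepsilon^3)$ in place of $O(\varepsilon^3\log^2\varepsilon)$, and corrects some of the printed constants.

## 1. Introduction

### 1.1 The theorem

Let $(M,g)$ be a smooth compact connected Riemannian 3-manifold with boundary and outward unit normal $\nu$. Fix $\phi\in C^\infty(M)$, $p\in\partial M$ and $a\in(0,1]$. Let $\kappa_1,\kappa_2$ be the principal curvatures at $p$, positive for a Euclidean ball, with orthonormal principal directions $\mathbf e_1,\mathbf e_2$. With $\exp_p$ the exponential map of $\partial M$, the window is
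$$\Gamma_\varepsilon=\{\exp_p(x_1\mathbf e_1+x_2\mathbf e_2):\ x_1^2+a^{-2}x_2^2\le\varepsilon^2\}.$$

Consider the form $\int_M|\nabla v|^2e^\phi$ in $L^2(M,e^\phi d\mathrm{vol}_g)$. On $H^1=H^1(M)$ it has eigenvalues $\lambda_1\le\lambda_2\le\cdots$ and real orthonormal eigenfunctions $u_k$. On
$$\mathcal H_\varepsilon=\{v\in H^1: v=0\text{ on }\Gamma_\varepsilon\}$$
it has eigenvalues $\lambda_{1,\varepsilon}\le\lambda_{2,\varepsilon}\le\cdots$. Fix a simple eigenvalue $\lambda_j$, and put
$$U=u_j(p)^2e^{\phi(p)},\qquad H=\frac{\kappa_1+\kappa_2}2,\qquad \beta=\partial_\nu\phi(p),\qquad H_\phi=H+\beta,$$
$$K_a=\frac\pi2\int_0^{2\pi}\frac{a\,d\theta}{\sqrt{a^2\cos^2\theta+\sin^2\theta}},\qquad \gamma=\frac{4\pi^2a}{K_a},\qquad \ell=\log(2+2a)-\frac32,\qquad q=\frac{1-a}{1+a}.$$

**Theorem.** (i) *The series for the reduced Green function*
$$N(y)=e^{\phi(y)}\sum_{k\ne j}\frac{u_k(p)u_k(y)}{\lambda_k-\lambda_j}$$
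*converges in $L^2(M)$ to a function continuous on $M\setminus\{p\}$. There is a constant $R$ such that, for $y=\exp_p(r\omega)$, $\omega=\cos\theta\,\mathbf e_1+\sin\theta\,\mathbf e_2$ and $r\to0$,*
$$N(y)=\frac1{2\pi r}-\frac{H_\phi}{4\pi}\log r+\frac{\kappa_1-\kappa_2}{16\pi}\cos2\theta+\frac{d\phi_p(\omega)}{4\pi}+R+o(1).\tag{1}$$

(ii) *As $\varepsilon\to0$,*
$$\lambda_{j,\varepsilon}=\lambda_j+\frac U{E_\varepsilon}+O(\varepsilon^3),\qquad E_\varepsilon=\frac1{\gamma\varepsilon}-\frac{H_\phi}{4\pi}(\log\varepsilon+\ell)+\frac{\kappa_1-\kappa_2}{16\pi}\,q+R.\tag{2}$$

Expanding $1/E_\varepsilon$ in a geometric series gives the main theorem of [1] (Theorem 1.3 there, and Theorem 1.2 for $a=1$), with the corrections listed in §1.4.

**Corollary.** *As $\varepsilon\to0$,*
$$\lambda_{j,\varepsilon}-\lambda_j=A\varepsilon+B\varepsilon^2\log\varepsilon+(C_1+C_2+C_3)\varepsilon^2+O(\varepsilon^3\log^2\varepsilon),\tag{3}$$
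*where*
$$A=\gamma U,\qquad B=\frac{\gamma^2UH_\phi}{4\pi},\qquad C_1=B\ell,\qquad C_2=-\frac{\gamma^2U(\kappa_1-\kappa_2)q}{16\pi},\qquad C_3=-\gamma^2UR.$$

### 1.2 Previous results

In Euclidean domains, the term of order $\varepsilon$ is due to Cherdantsev [2]. Felli, Noris and Ognibene [3] identified the leading term for general shrinking sets as a capacity. Singer, Schuss and Holcman [4] derived the logarithmic curvature correction for the narrow escape problem.

To my knowledge, the only earlier proof of (3) is that of Nursultanov, Trad, Tzou and Tzou [1], which builds on [5, 6]. It expands the two-variable Green kernel through a pseudodifferential parametrix for the Dirichlet-to-Neumann map. It then inverts a single-layer operator between fractional Sobolev spaces on the window. It also needs mapping properties of four further integral operators, a Lipschitz bound in the spectral parameter (proved with Weyl's law), and unique continuation.

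Two recent papers treat related Euclidean problems. Carillo, Lelièvre, Normand, Stoltz and Vaes [7] use quasimodes to obtain the leading term of the first eigenvalue, with an error bound, for holes cut out by balls. Lindsay, Bernoff, Grebenkov, Hoskins and Ward [8] derive three terms of the mean escape time by matched asymptotics.

### 1.3 What is new

The proof below uses none of the machinery of [1] just listed, and no result of [1, 5, 6]. It rests on one observation. After a change of unknown, the principal coefficients in boundary normal coordinates are invariant under tangential translations, up to $O(|x|^2)$. So the potential of a charge on the window can be obtained by averaging translates of the singularity of a Green function with *one fixed pole* (§5). Subtracting a multiple of this potential from $u_j$ gives a test function accurate enough to prove (2) (§6).

Formula (2) is also sharper than (3), since it determines the terms of order $\varepsilon^3\log^2\varepsilon$ and $\varepsilon^3\log\varepsilon$.

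Several ingredients are known, although we prove what we use. For Euclidean domains with $\phi=0$, the singular function of §3 appears in [8]; see also [9]. The equilibrium charge of an ellipse is classical; see [10]. Subtracting a capacitary potential from an eigenfunction is the method of [3, 11]. The last step of §6 is a version of the Temple–Kato argument [12].

### 1.4 Comparison with the printed constants

Our $R$ is the regular part $R^{\lambda_j}_{\partial M}(p,p)$ of [1]; see the remark ending §3. The double integrals left unevaluated in $C_1$ and $C_2$ in [1] equal $4\pi^2\ell$ and $4\pi^2q$, by the proof of Lemma 3(b). The constants in (3) then agree with those in the arXiv version of [1], except in three places where the printed statement needs correcting.

1. That paper has $H-\partial_\nu\phi$ in both (1) and (3). This is correct for the inward normal. For the outward normal it must be $H+\partial_\nu\phi$. As a check, the weighted energy is the Dirichlet integral of the metric $e^{2\phi}g$, whose boundary mean curvature is $e^{-\phi}(H+\partial_\nu\phi)$.
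2. Its Theorem 1.3 omits the minus signs in $C_2$ and $C_3$. Both signs are present in the final expansion in its proof.
3. Its Theorem 1.2 has the factor $4\pi$ in $B$. Since $K_1=\pi^2$, this should be $4/\pi$, as its Theorem 1.3 also gives.

## 2. Preliminaries

Throughout, $\varepsilon$ is small, and constants in $\lesssim$ and $O(\cdot)$ do not depend on it.

**Normalising the weight.** Choose $\psi\in C^\infty(M)$ with $\psi=\phi$ and $\partial_\nu\psi=0$ on $\partial M$. Put $\tilde\phi=\phi-\psi$ and $\tilde v=e^{\psi/2}v$. An integration by parts, with no boundary term, gives
$$\int_M v^2e^\phi=\int_M\tilde v^2e^{\tilde\phi},\qquad \int_M|\nabla v|^2e^\phi=\int_M\big(|\nabla\tilde v|^2+V\tilde v^2\big)e^{\tilde\phi},$$
where $V=\frac14|\nabla\psi|^2+\frac12e^{-\tilde\phi}\operatorname{div}(e^{\tilde\phi}\nabla\psi)$. This substitution preserves $\mathcal H_\varepsilon$, all eigenvalues, $\beta$ and $U$. On $\partial M$,
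$$N(y)=e^{(\phi(y)-\phi(p))/2}\tilde N(y)=\big(1+\tfrac r2\,d\phi_p(\omega)+O(r^2)\big)\tilde N(y).$$
So (1) for $\tilde N$, in which $d\tilde\phi_p(\omega)=0$, implies (1) for $N$ with the same $R$.

We drop the tildes. From now on **$\phi=0$ on $\partial M$**, and the operator is $L=-e^{-\phi}\operatorname{div}(e^\phi\nabla\,\cdot\,)+V$. Write $\lambda=\lambda_j$ and $u=u_j$, so that $U=u(p)^2$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the weighted $L^2$ product and norm, and set
$$Q(f,v)=\int_M\big(\langle\nabla f,\nabla v\rangle+(V-\lambda)fv\big)e^\phi .$$

**Standard facts.** Besides the min–max principle and Poincaré's inequality, we use only the following.

* *Sobolev embeddings.* We have $H^1\subset L^6$, $H^2\subset C^0\cap W^{1,6}$ and $W^{1,6/5}\subset L^2$, and the trace maps $H^1$ boundedly into $L^4(\partial M)$. In particular, $Q$ is continuous on $W^{1,6/5}\times H^2$. We use this to extend identities by density of smooth functions.
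* *Fredholm alternative.* Every bounded functional on $H^1$ that vanishes at $u$ equals $Q(f,\cdot)$ for some $f\in H^1$, unique up to multiples of $u$. For all $f\in H^1$,
$$\|f\|_{H^1}\lesssim\|Q(f,\cdot)\|_{(H^1)^*}+|(f,u)|.\tag{4}$$
* *Neumann regularity.* If $f\in H^1$ and $Q(f,\cdot)=(h,\cdot)$ with $h\in L^2$, then $f\in H^2$. The $u_k$ are smooth.

**Coordinates.** Use coordinates $x=(x',z)=(x_1,x_2,z)$ near $p$, where $z\ge0$ is the distance to $\partial M$ and $\exp_p(x_1\mathbf e_1+x_2\mathbf e_2)$ is the nearest boundary point. Put $r=|x|$ and $\Omega_s=\{r<s,\ z>0\}$. From now on $\nabla$, $\operatorname{div}$ and $\Delta$ are Euclidean.

With $\mathsf K=\operatorname{diag}(\kappa_1,\kappa_2,0)$, the metric satisfies $g_{i3}=\delta_{i3}$ and $g=I-2z\mathsf K+O(r^2)$. Also $e^\phi=1-\beta z+O(r^2)$. The gradient part of $Q$ is therefore $\int\mathsf A\nabla f\cdot\nabla v\,dx$, where
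$$\mathsf A=e^\phi\sqrt{\det g}\;g^{-1}=I+z\mathsf B+O(r^2),\qquad \mathsf B=2\mathsf K-(2H+\beta)I.\tag{5}$$
Fix a smooth cutoff $\chi=\chi(r)$, supported in the chart and equal to $1$ near $p$.

## 3. The Green function with pole $p$

On the half-space $z\ge0$ define $P=P_0+P_1$ by
$$P_0=\frac1{2\pi r},\qquad P_1=\frac1{4\pi}\left[\frac{z\,\mathsf Kx\cdot x}{r^3}+\frac{\beta z}r-H_\phi\log(r+z)+\frac{\kappa_1-\kappa_2}4\,\frac{x_1^2-x_2^2}{(r+z)^2}\right].$$
These functions are smooth away from $0$, and $|P|\lesssim1/r$ on bounded sets. By homogeneity,
$$|\nabla^nP_i|\lesssim r^{i-1-n}\qquad(n\ge1,\ i=0,1).\tag{6}$$
In particular $\chi P\in W^{1,6/5}$.

**Lemma 1.** *We have $\partial_zP=0$ on $\{z=0\}\setminus\{0\}$. The field $J=\nabla P+z\mathsf B\nabla P_0$ is divergence-free away from $0$, and*
$$\int_{z>0}J\cdot\nabla v\,dx=v(0)\qquad\text{for all }v\in C_c^\infty(\mathbb R^3).\tag{7}$$

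*Proof.* On $z=0$ we have $\partial_zP_0=0$ and
$$4\pi\,\partial_zP_1=\frac{\mathsf Kx\cdot x}{r^3}-\frac Hr-\frac{\kappa_1-\kappa_2}2\,\frac{x_1^2-x_2^2}{r^3}=0.$$

Put $m=r+z$ and $Y=x_1^2-x_2^2$. Then $\Delta m=2/r$, $|\nabla m|^2=2m/r$ and $\nabla Y\cdot\nabla m=2Y/r$. It follows that $\log m$ and $Y/m^2$ are harmonic. For a homogeneous polynomial $Z$ of degree $n$,
$$\Delta(Zr^{-n})=r^{-n}\Delta Z-n(n+1)Zr^{-n-2}.$$
Applying this to the first two terms of $P_1$ gives
$$4\pi\Delta P_1=\frac{(4H-2\beta)z}{r^3}-\frac{12z\,\mathsf Kx\cdot x}{r^5}=2\operatorname{div}\frac{z\mathsf Bx}{r^3}=-4\pi\operatorname{div}(z\mathsf B\nabla P_0).$$
Thus $\operatorname{div}J=0$.

Finally, $J$ is tangent to $z=0$, and $J=-x/(2\pi r^3)+O(1/r)$. The divergence theorem outside $\Omega_s$ gives (7) as $s\to0$. ∎

**Lemma 2.** *There is $\rho\in H^2$ such that $G=\chi P+\rho$ satisfies $(G,u)=0$ and*
$$Q(G,v)=v(p)-u(p)(u,v)\qquad(v\in C^\infty(M)).\tag{8}$$
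*Moreover $Q(\rho,\cdot)=(h,\cdot)$, where $h$ is bounded away from $p$ and is $O(1/r)$ near $p$.*

*Proof.* Let $h_0=(L-\lambda)(\chi P)$ on $M\setminus\{p\}$. We have
$$\mathsf A\nabla P=J+(\mathsf A-I-z\mathsf B)\nabla P_0+(\mathsf A-I)\nabla P_1.\tag{9}$$
The two matrices in parentheses are smooth and vanish at $0$ to second and first order respectively. So (6) and $\operatorname{div}J=0$ give $h_0=O(1/r)$, and hence $h_0\in L^2$.

The normal derivative of $\chi P$ vanishes on $\partial M\setminus\{p\}$, and $\mathsf A\nabla P=-x/(2\pi r^3)+O(1/r)$. Green's formula outside $\Omega_s$ gives, as $s\to0$,
$$Q(\chi P,v)=v(p)+(h_0,v).$$
Taking $v=u$ shows that $h=-h_0-u(p)u$ is orthogonal to $u$. Solve $Q(\rho,\cdot)=(h,\cdot)$ with $\rho\in H^2$, and add a multiple of $u$ to $\rho$ so that $(G,u)=0$. ∎

**Proof of part (i).** Taking $v=u_k$ in (8) gives $(G,u_k)=u_k(p)/(\lambda_k-\lambda)$ for $k\ne j$. So $N=e^\phi G$. Since $\rho$ is continuous, setting $z=0$ in $P$ gives (1), with
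$$R=\rho(p).\qquad∎$$

*Remark.* In [1] the leading term of (1) is written as $1/(2\pi d_g(p,y))$. This defines the same $R$, because $d_g(p,y)=r+O(r^3)$. Indeed, $d_g(p,y)\le r$. Conversely, a path from $p$ to $y$ of length at most $r$ and maximal height $z_0$ has squared length at least $(1-Cz_0-Cr^2)r^2+z_0^2\ge r^2-C'r^4$.

## 4. The equilibrium charge of the ellipse

Let $\sigma$ be the probability measure $dt/(2\pi\sqrt{1-|t|^2})$ on the unit disc, and let $S=\operatorname{diag}(1,a)$. Let $\mu=\mu_\varepsilon$ be the image of $\sigma$ under $t\mapsto\varepsilon St$. It is an even probability measure on $\Gamma_\varepsilon$. Write $\mu(v)=\int v\,d\mu$.

For a function or vector field $\Phi$ on the half-space, define the tangential average
$$\Phi^\varepsilon(x',z)=\int\Phi(x'-y,z)\,d\mu(y).$$
Averaging commutes with multiplication by $z$. On $W^{1,1}_{\rm loc}$ it also commutes with taking gradients and traces.

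**Lemma 3.**

(a) *$P_0^\varepsilon\le1/(\gamma\varepsilon)$ everywhere, with equality on $\Gamma_\varepsilon$.*

(b) *$\mu(P^\varepsilon)=E_\varepsilon-R$.*

(c) *$\|(r^{-2})^\varepsilon\|_{L^2}\lesssim\varepsilon^{-1/2}$. In particular $\chi P^\varepsilon\in H^1$.*

(d) *For $v\in H^1$,*
$$|\mu(v)|\lesssim\varepsilon^{-1/2}\|v\|_{H^1},\qquad \|v-\mu(v)\|_{L^2(\Omega_{2\varepsilon})}\lesssim\varepsilon\|\nabla v\|_{L^2(\Omega_{2\varepsilon})}.$$

*Proof.* (a) Since $P_0$ decreases in $z$, it suffices to take $z=0$. The integral of $(1-|s|^2)^{-1/2}$ along any chord of the unit disc equals $\pi$. Polar coordinates centred at $t\in\mathbb R^2$ therefore give
$$P_0^\varepsilon(\varepsilon St,0)=\frac1{2\pi\varepsilon}\int\frac{d\sigma(s)}{|S(s-t)|}\le\frac1{4\pi\varepsilon}\int_0^\pi\frac{d\theta}{\sqrt{\cos^2\theta+a^2\sin^2\theta}}=\frac1{\gamma\varepsilon}.$$
Equality holds for $|t|\le1$, because then almost every line through $t$ cuts a chord.

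(b) Let $s,t$ be independent with law $\sigma$, and write $s-t=\tau e^{i\theta}$ with $\tau>0$. By rotation invariance, $\theta$ is uniform. We have $S(s-t)=\tau\zeta$, where
$$\zeta=\cos\theta+ia\sin\theta=\tfrac{1+a}2\big(e^{i\theta}+qe^{-i\theta}\big).$$
Hence
$$\mu(P_1^\varepsilon)=-\frac{H_\phi}{4\pi}\,\mathbb E\log(\varepsilon\tau|\zeta|)+\frac{\kappa_1-\kappa_2}{16\pi}\,\mathbb E\operatorname{Re}\frac\zeta{\bar\zeta}.$$
Since $0\le q<1$, the mean value property gives
$$\mathbb E\log|\zeta|=\log\frac{1+a}2,\qquad \mathbb E\,\frac\zeta{\bar\zeta}=\mathbb E\,\frac{e^{2i\theta}+q}{1+qe^{2i\theta}}=q.$$
By the chord integral, $s_1$ and $t_1$ are uniform on $[-1,1]$. Therefore
$$\mathbb E\log\tau=\mathbb E\log|s_1-t_1|-\mathbb E\log|\cos\theta|=\big(\log2-\tfrac32\big)+\log2.$$
Thus $\mathbb E\log(\tau|\zeta|)=\ell$. Adding $\mu(P_0^\varepsilon)=1/(\gamma\varepsilon)$ proves (b).

(c) By scaling, $\int_{\mathbb R^3}|x-y|^{-2}|x-y'|^{-2}dx=C/|y-y'|$ with $C<\infty$. Integrating against $\mu\otimes\mu$ and using (a) gives the bound. On bounded sets $|\nabla P^\varepsilon|\lesssim(r^{-2})^\varepsilon$ and $|P^\varepsilon|\lesssim1/\varepsilon$, so $\chi P^\varepsilon\in H^1$.

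(d) The density of $\mu$ has $L^{4/3}$ norm $C\varepsilon^{-1/2}$, so the first bound follows from the trace embedding. Likewise $\mu_1$ is a bounded functional on $H^1(\Omega_2)$, and $\mu_1(1)=1$. Poincaré's inequality on $\Omega_2$ and scaling give the second bound. ∎

## 5. Spreading the pole over the window

Let $w\in H^1$ be the potential of $\mu$, defined through the Fredholm alternative by
$$Q(w,v)=\mu(v)-\mu(u)(u,v)\quad(v\in H^1),\qquad (w,u)=0.\tag{10}$$
Since $\mu$ is even, $\mu(u)=u(p)+O(\varepsilon^2)$. We show that, up to a small error, $w$ is obtained from $G=\chi P+\rho$ by averaging $P$ and leaving $\rho$ unchanged.

**Proposition 4.** *We have $w=\chi P^\varepsilon+\rho+\xi$ with $\|\xi\|_{H^1}\lesssim\varepsilon^{3/2}$. Moreover,*
$$\|w\|\lesssim1,\qquad \mu(w)=E_\varepsilon+O(\varepsilon),\qquad \|\nabla(w-P_0^\varepsilon)\|_{L^2(\Omega_{2\varepsilon})}\lesssim\varepsilon^{1/2}.\tag{11}$$

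*Proof.* Write $T\Phi=\Phi^\varepsilon-\Phi$ and $D=\chi\,TP\in W^{1,6/5}$. Since $T$ commutes with $\nabla$ and with $z\mathsf B$, we have, as in (9),
$$\mathsf A\nabla TP=TJ+X,\qquad X=(\mathsf A-I-z\mathsf B)\,T\nabla P_0+(\mathsf A-I)\,T\nabla P_1 .$$

*Step 1: the sizes of $D$ and $X$.* For $r\ge2\varepsilon$, Taylor's formula and the evenness of $\mu$ give
$$|T\Phi(x)|\lesssim\varepsilon^2\sup_{|y|\le\varepsilon}|\nabla^2\Phi(x'-y,z)|$$
whenever $\Phi$ is smooth away from $0$. For $r\le2\varepsilon$ we use $|T\Phi|\le|\Phi|^\varepsilon+|\Phi|$ and Lemma 3(a). With (5) and (6), this gives, on the support of $\chi$,
$$\begin{aligned}
|TP|&\lesssim\varepsilon^2r^{-3},&\qquad |X|&\lesssim\varepsilon^2r^{-2}&\qquad&(r\ge2\varepsilon),\\
|TP|&\lesssim r^{-1},& |X|&\lesssim1+\varepsilon^2(r^{-2})^\varepsilon&&(r\le2\varepsilon).
\end{aligned}$$
Integrating, and using Lemma 3(c), we obtain
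$$\|\chi X\|_{L^2}+\|D\|_{L^{6/5}}\lesssim\varepsilon^{3/2},\qquad \|D/r\|_{L^1}\lesssim\varepsilon,\qquad \|D\|\lesssim1.\tag{12}$$

*Step 2: the equation for $D$.* Let $v\in C^\infty(M)$. Averaging translates of (7) gives
$$\int TJ\cdot\nabla(\chi v)\,dx=\mu(v)-v(p).$$
Since $\mathsf A\nabla D=\chi\,TJ+\chi X+(TP)\mathsf A\nabla\chi$, it follows that
$$Q(D,v)-\mu(v)+v(p)=\int\Big[\big(\chi X+(TP)\mathsf A\nabla\chi\big)\cdot\nabla v-v\,TJ\cdot\nabla\chi\Big]dx+\big((V-\lambda)D,v\big).$$
On the support of $\nabla\chi$, both $TP$ and $TJ$ are $O(\varepsilon^2)$. So (12) and $H^1\subset L^6$ give
$$|Q(D,v)-\mu(v)+v(p)|\lesssim\varepsilon^{3/2}\|v\|_{H^1}.\tag{13}$$
By density, (13) holds for all $v\in H^2$.

*Step 3: the remainder.* The function $\xi=w-\chi P^\varepsilon-\rho=w-G-D$ lies in $H^1$. By (8) and (10), for smooth $v$,
$$Q(\xi,v)=\big(u(p)-\mu(u)\big)(u,v)-\big[Q(D,v)-\mu(v)+v(p)\big].$$
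This is $O(\varepsilon^{3/2})\|v\|_{H^1}$ by (13). Also $(\xi,u)=-(D,u)=O(\varepsilon^{3/2})$ by (12). Hence (4) gives $\|\xi\|_{H^1}\lesssim\varepsilon^{3/2}$.

*Step 4: proof of (11).* The first bound follows from $w=G+D+\xi$.

For the second, Lemma 2 and (12) give $Q(D,\rho)=(h,D)=O(\varepsilon)$. Taking $v=\rho$ in (13) then gives $\mu(\rho)=R+O(\varepsilon)$. By Lemma 3(d), $\mu(\xi)=O(\varepsilon)$. Adding these to Lemma 3(b) gives $\mu(w)=E_\varepsilon+O(\varepsilon)$.

For the third, note that $w-P_0^\varepsilon=P_1^\varepsilon+\rho+\xi$ on $\Omega_{2\varepsilon}$. We have $|\nabla P_1^\varepsilon|\lesssim P_0^\varepsilon\lesssim1/\varepsilon$ and $\nabla\rho\in L^6$. So the three gradients have $L^2(\Omega_{2\varepsilon})$ norms $O(\varepsilon^{1/2})$, $O(\varepsilon)$ and $O(\varepsilon^{3/2})$ respectively. ∎

## 6. Proof of part (ii)

Put
$$c=\frac{\mu(u)}{\mu(w)},\qquad \delta=c\,\mu(u),\qquad F=u-cw,\qquad Q_\delta=Q-\delta\,(\cdot,\cdot).$$
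By (11), $\mu(w)=E_\varepsilon(1+O(\varepsilon^2))$. So $c$ and $\delta$ are $O(\varepsilon)$, and
$$\delta=U/E_\varepsilon+O(\varepsilon^3).$$
It remains to show that $\lambda_{j,\varepsilon}=\lambda+\delta+O(\varepsilon^3)$.

By construction $\mu(F)=0$. From (10) and $Q(u,\cdot)=0$ we get the exact identity
$$Q_\delta(F,v)=c\delta\,(w,v)\qquad\text{for all }v\in H^1\text{ with }\mu(v)=0.\tag{14}$$

**The test function.** Let $0\le\chi_\varepsilon\le1$ be a smooth cutoff that equals $1$ for $r\le\varepsilon$, vanishes outside $\Omega_{2\varepsilon}$, and satisfies $|\nabla\chi_\varepsilon|\lesssim1/\varepsilon$. Define
$$b=u-c\,(w-P_0^\varepsilon),\qquad \eta=\chi_\varepsilon\big(b-\mu(b)\big),\qquad f=F-\eta.$$
On $\Gamma_\varepsilon$ the difference $b-F=cP_0^\varepsilon$ is constant, by Lemma 3(a). Since $\mu(F)=0$, it follows that $\eta=F$ on $\Gamma_\varepsilon$. Thus $f\in\mathcal H_\varepsilon$. By Lemma 3(d) and (11),
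$$\|\eta\|_{H^1}\lesssim\|\nabla b\|_{L^2(\Omega_{2\varepsilon})}\lesssim\varepsilon^{3/2}.$$
In particular $\|f-u\|\le|c|\,\|w\|+\|\eta\|\to0$.

Identity (14) applies to $v=F$, to $v=\eta$, and to every $v\in\mathcal H_\varepsilon$. Using $(w,u)=0$, we find
$$Q_\delta(f,v)=c\delta(w,v)-Q_\delta(\eta,v)=O(\varepsilon^{3/2})\|v\|_{H^1}\qquad(v\in\mathcal H_\varepsilon),\tag{15}$$
$$Q_\delta(f,f)=-c^2\delta\|w\|^2-2c\delta(w,\eta)+Q_\delta(\eta,\eta)=O(\varepsilon^3).\tag{16}$$

**The spectral gap.** Put $d_k=\lambda_{k,\varepsilon}-\lambda-\delta$. By min–max, $\lambda_{k,\varepsilon}\ge\lambda_{j+1}$ for all $k>j$. The functions $(1-\chi_\varepsilon)u_k$ lie in $\mathcal H_\varepsilon$ and tend to $u_k$ in $H^1$. So min–max also gives $\lambda_{k,\varepsilon}\le\lambda_{j-1}+o(1)$ for $k<j$. Since $\lambda$ is simple, $|d_k|\gtrsim1$ uniformly in $k\ne j$.

**Conclusion.** Expand $f=\sum f_k\varphi_k$ in orthonormal eigenfunctions of the problem on $\mathcal H_\varepsilon$. Set
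$$\Sigma=\sum_{k\ne j}|d_k|f_k^2,\qquad v=\sum_{k\ne j}\operatorname{sgn}(d_k)f_k\varphi_k\in\mathcal H_\varepsilon.$$
The gap gives $\|v\|_{H^1}^2\lesssim|Q_\delta(v,v)|+\|v\|^2\lesssim\Sigma$. By (15),
$$\Sigma=Q_\delta(f,v)\lesssim\varepsilon^{3/2}\,\Sigma^{1/2},$$
so $\Sigma\lesssim\varepsilon^3$. Consequently $f_j^2=\|f\|^2-\|v\|^2\to1$. By (16),
$$|d_j|f_j^2\le|Q_\delta(f,f)|+\Sigma\lesssim\varepsilon^3.$$
Hence $\lambda_{j,\varepsilon}-\lambda-\delta=d_j=O(\varepsilon^3)$. This proves (2), and with it (3). ∎
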